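\documentclass[11pt,a4paper]{amsart}
\usepackage{geometry}
\usepackage{amssymb,mathrsfs}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{definition}[theorem]{Definition}
\numberwithin{equation}{section}

\DeclareMathOperator{\tr}{tr}
\newcommand{\id}{\mathrm{id}}
\newcommand{\R}{\mathbb R}
\newcommand{\E}{\mathbb E}
\newcommand{\M}{\mathscr M}
\newcommand{\N}{\mathscr N}
\newcommand{\bfX}{\mathbf X}
\newcommand{\bfB}{\mathbf B}
\newcommand{\RP}{\mathsf{RP}}
\newcommand{\Lin}{\mathsf L}
\newcommand{\Rt}{\mathsf R}
\newcommand{\eps}{\varepsilon}

\begin{document}

\title[Homogenization of kinetic Brownian motion]{Kinetic Brownian motion on diffeomorphism groups:\\ a short proof of homogenization}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
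We give a short proof of the theorem of Angst, Bailleul and Perruchaud that kinetic Brownian motion on the diffeomorphism group of a closed manifold, with or without the volume constraint, converges to a Brownian-like flow for large noise. The proof rests on one resampling inequality and does not need their trace condition.
\end{abstract}

\maketitle

\setcounter{tocdepth}{2}
{\small\tableofcontents}

\section{Introduction}

Kinetic Brownian motion models a particle whose speed is constant and whose direction diffuses. In a Euclidean or Hilbert space, its position and its unit velocity obey
\[
dx^\sigma_t=v^\sigma_t\,dt,\qquad dv^\sigma_t=\sigma\big({\circ dW_t}-(v^\sigma_t,{\circ dW_t})\,v^\sigma_t\big),
\]
where $W$ is a Brownian motion and $\sigma\geq0$. Cartan development carries the model to a Riemannian manifold. The particle follows a geodesic when $\sigma=0$. The homogenization problem is to show that, on the time scale $\sigma^2$, it approaches a Brownian motion as $\sigma\to\infty$.

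In finite dimension this was done by Li \cite{Li16}, by Angst, Bailleul and Tardif \cite{ABT15} using rough paths, and by Perruchaud \cite{Per20} for anisotropic noise. Angst, Bailleul and Perruchaud \cite{ABP} then treated the manifold $\M$ of Sobolev maps from a closed Riemannian manifold to itself, and the group $\M_0$ of volume preserving diffeomorphisms, whose geodesics are the motions of a perfect fluid \cite{Arn66,EM70}. Their main result, Theorems 4.3 and 4.4 of \cite{ABP}, comes from a rough path invariance principle in a Hilbert space, their Theorem 2.14. (Our numbering and comments refer to the arXiv version of May 2019.) They prove the latter with two multiscale martingale decompositions, a conditional central limit theorem, a mixing property drawn from the strong Feller property, and the identification of a generator on a nilpotent group. Deuschel, Orenshtein and Perkowski \cite{DOP21} have since proved a general rough invariance principle for additive functionals of Markov processes by the Kipnis--Varadhan method; it concerns finite dimensional functionals and the $p$-variation topology.

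\smallskip

The purpose of this note is to prove these three theorems of \cite{ABP} without any of those tools; they are contained in Theorems \ref{ThmFlat} and \ref{ThmMain} below. The idea is that two velocities driven by the same noise merge exponentially fast, so that resampling the noise on a unit time interval moves the position by $O(1)$. Cut $[0,T]$ into $n$ equal pieces, and consider the area between the path and the inscribed polygon. One resampling changes it by $O(\sqrt{T/n})$, and there are $T$ intervals to resample. By the Efron--Stein inequality this area, which is centred by symmetry, is $O(T/\sqrt n)$. So polygons approximate the rough path \emph{uniformly in $\sigma$}, and the convergence of the path implies that of its lift. The limit of the path is Brownian because it is continuous with independent increments. On the geometric side, the single equation $\dot e=\dot\Pi e$, with $\Pi$ the projection on the tangent space, describes parallel transport in both $\M$ and $\M_0$.

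The proof gives slightly more than the original statements. The initial velocity is arbitrary, and the condition $3\|C\|<\tr C$ on the covariance $C$ of $W$ is weakened to $\operatorname{rank}C\geq2$. For the noises used on $\M$ and $\M_0$, the areas converge in trace norm, and not only in Hilbert--Schmidt norm. We use this last fact, since it is the trace norm that makes Lyons' theorem applicable to general vector fields.

\smallskip

We keep from \cite{ABT15,ABP} the use of rough paths to pass from the flat to the curved setting. The coupling of Lemma \ref{LemSync} is that of \cite[Proposition 2.2]{ABP}, estimated differently; for the isotropic flow on a sphere, see Baxendale \cite{Bax86}. The use of reflections comes from \cite{Per20}. Resampling goes back to Efron and Stein \cite{ES81}, and to Wu \cite{Wu05} for stationary processes. Gassiat and Klose \cite{GK23} use the Gaussian Poincar\'e inequality in a similar spirit to study piecewise linear approximations of Gaussian rough paths. The role of the tensor norm, and the dyadic expansion of the area in infinite dimension, are from Ledoux, Lyons and Qian \cite{LLQ02}. No result of \cite{ABP} is used.

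Section \ref{SecFlat} proves the invariance principle in a Hilbert space. Section \ref{SecGeom} writes Cartan development as a controlled differential equation, and Section \ref{SecMain} concludes. Appendix \ref{App} localizes Lyons' theorem, as the solutions may explode.

\bigskip

\noindent\textbf{Notations.}
\begin{itemize}
\item $H$ is a separable real Hilbert space, with scalar product $(\cdot,\cdot)$ and unit sphere $S$.
\item On $H\otimes H$ we write $|\cdot|_1$ for the trace norm, which is the projective tensor norm, and $|\cdot|_2$ for the Hilbert--Schmidt norm; the space is completed accordingly. We set $a\wedge b:=a\otimes b-b\otimes a$.
\item The increments of a path are $X_{st}:=X_t-X_s$.
\item In Section \ref{SecFlat}, constants implied by $\lesssim$ depend only on $C$ and on the exponents $p,\alpha,\beta$.
\end{itemize}

\section{The flat motion in a Hilbert space}
\label{SecFlat}

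\subsection{Synchronization of the velocities}

Let $W$ be a Brownian motion in $H$ with trace class covariance operator $C$. \emph{We assume throughout that $C$ has rank at least two}, that is,
\[
\kappa:=\tr C-\|C\|>0 .
\]
Let $(b_n)_{n\geq1}$ be an orthonormal basis of eigenvectors of $C$, and $Q_N$ the orthogonal projection on the closed span of $(b_n)_{n>N}$. For $\sigma=1$ the velocity equation is
\begin{equation}\label{EqV}
\begin{split}
dv&={\circ dW}-(v,{\circ dW})\,v\\
&=dW-(v,dW)\,v-\tfrac12\big((\tr C)v+Cv-2(Cv,v)v\big)\,dt .
\end{split}
\end{equation}
It preserves $S$ and its coefficients are Lipschitz on bounded sets. So it has a unique global strong solution for every initial condition in $S$ independent of $W$, and its semigroup preserves bounded continuous functions. By Brownian scaling, the rescaled position $(x^\sigma_{\sigma^2t})_{0\leq t\leq1}$, started from $0$, has the law of
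\[
X^\sigma_t:=\sigma^{-2}x_{\sigma^4t},\qquad\text{where}\quad x_t:=\int_0^tv_r\,dr .
\]

\begin{lemma}\label{LemSync}
There is $c>0$ such that any two $S$-valued solutions $v,w$ of \eqref{EqV} driven by the same noise satisfy $\E\|v_t-w_t\|\leq2e^{-ct}$ for all $t\geq0$.
\end{lemma}

\begin{proof}
Set $\Lambda:=\frac14\|v-w\|^2=\frac12\big(1-(v,w)\big)\in[0,1]$. The chain rule gives $d\Lambda=-\Lambda\,(v+w,{\circ dW})$. Moreover
\[
(v,{\circ dW})=(v,dW)+\tfrac12\big(\tr C-(Cv,v)\big)\,dt,
\]
and likewise for $w$. Hence $\Lambda_t\leq e^{-Y_t-\kappa t}$, where $Y:=\int(v+w,dW)$ is a martingale with $\langle Y\rangle_t\leq4\|C\|t$. For $0<\theta\leq\frac12$ we obtain
\[
\E\big[\Lambda_t^{1/2}\big]\leq\E\big[\Lambda_t^\theta\big]\leq\exp\big((2\theta^2\|C\|-\theta\kappa)\,t\big),
\]
and it suffices to take $\theta$ small.
\end{proof}

\begin{corollary}\label{CorStat}
Equation \eqref{EqV} has a unique invariant probability on $S$. The stationary solution satisfies, for $s\leq t$,
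\[
\E[v_t]=0,\qquad\E[v_s\wedge v_t]=0,\qquad\big\|\E[v_t\,|\,v_s]\big\|\leq2e^{-c(t-s)} .
\]
\end{corollary}

\begin{proof}
By Lemma \ref{LemSync}, the laws of a solution at times $t$ and $t+r$ are at Wasserstein distance at most $2e^{-ct}$. They therefore converge to an invariant probability, which is unique by the same lemma. Changing the sign of one coordinate in the basis $(b_n)$ preserves the equation and the law of $W$, hence the law of the stationary solution. So $\E[v_t]=0$ and the matrix $\E[v_s\otimes v_t]$ is diagonal. For the last bound, apply Lemma \ref{LemSync} to a solution started from a point and a stationary one, and use the Markov property.
\end{proof}

\emph{From now on $v$ is stationary, unless stated otherwise.} Set $q_N:=\E\|Q_Nv_0\|$, which tends to $0$ by dominated convergence. Corollary \ref{CorStat} gives
\begin{equation}\label{EqTail}
\E\|Q_NX^\sigma_{st}\|^2=\frac2{\sigma^4}\iint_{\sigma^4s<r<r'<\sigma^4t}\E\big(Q_Nv_r,\E[v_{r'}\,|\,v_r]\big)\,dr\,dr'\lesssim q_N\,(t-s).
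\end{equation}

\subsection{Uniform approximation by polygons}

The process $v$ is a function of the independent variables
\[
\omega_0:=v_0,\qquad\omega_j:=(W_{j-1+r}-W_{j-1})_{0\leq r\leq1},\quad j\geq1 .
\]
Let $v^j$ be the process obtained when $\omega_j$ is replaced by an independent copy, and let $x^j$ be its integral. The process $v^j$ has the law of $v$, equals $v$ before time $j-1$, and is driven by the same noise after time $j$. As $\|v-v^j\|\leq2$, Lemma \ref{LemSync} gives
\begin{equation}\label{EqInfluence}
\int_0^\infty\|v_t-v^j_t\|_{L^p}\,dt\leq2+\int_0^\infty2e^{-ct/p}\,dt\lesssim1 .
\end{equation}
We combine this with the following form of the Efron--Stein inequality.

\begin{lemma}\label{LemES}
Let $p\geq2$ and $T\geq1$. For every bounded measurable function $F$ of $(v_t)_{t\leq T}$ with values in a separable Hilbert space,
\[
\big\|F(v)-\E F(v)\big\|_{L^p}\lesssim\sqrt T\,\max_j\big\|F(v)-F(v^j)\big\|_{L^p}.
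\]
\end{lemma}

\begin{proof}
The variable $F(v)-\E F(v)$ is the sum, over $0\leq j\leq\lceil T\rceil$, of the martingale differences
\[
D_j:=\E[F(v)\,|\,\omega_0,\dots,\omega_j]-\E[F(v)\,|\,\omega_0,\dots,\omega_{j-1}]=\E\big[F(v)-F(v^j)\,\big|\,\omega_0,\dots,\omega_j\big].
\]
Burkholder's inequality in Hilbert spaces \cite{Bur88} and Minkowski's inequality give $\|\sum D_j\|_{L^p}^2\lesssim\sum\|D_j\|_{L^p}^2$. Conclude by Jensen's inequality.
\end{proof}

The \textbf{area} of a $C^1$ path $X$ over $[s,t]$ is
\[
A_{st}(X):=\frac12\iint_{s<r<r'<t}\dot X_r\wedge\dot X_{r'}\,dr\,dr' .
\]
Writing $\dot X_r\wedge\dot X_{r'}-\dot Y_r\wedge\dot Y_{r'}=(\dot X_r-\dot Y_r)\wedge\dot X_{r'}+\dot Y_r\wedge(\dot X_{r'}-\dot Y_{r'})$, we get, for $i=1,2$,
\begin{equation}\label{EqAreaDiff}
|A_{st}(X)-A_{st}(Y)|_i\leq\int_s^t\|\dot X_r-\dot Y_r\|\,\big(\|X_{rt}\|+\|Y_{sr}\|\big)\,dr .
\end{equation}
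For any path $X$, the polygon through its values at the times $t_k:=s+k(t-s)/n$ has area
\[
A^n_{st}(X):=\frac12\sum_{k=0}^{n-1}X_{st_k}\wedge X_{t_kt_{k+1}} .
\]
Note that $A^1=0$. For a $C^1$ path we have
\begin{equation}\label{EqPolygon}
A_{st}-A^n_{st}=\sum_{k=0}^{n-1}A_{t_kt_{k+1}},\qquad\text{so}\qquad|A_{st}-A^n_{st}|_i\leq\|\dot X\|_\infty^2\,\frac{(t-s)^2}n .
\end{equation}
The next proposition is the heart of the proof.

\begin{proposition}\label{PropKey}
For $p\geq2$ we have, uniformly in $\sigma>0$, $s\leq t$ and $n\geq1$,
\[
\|X^\sigma_{st}\|_{L^p}\lesssim\sqrt{t-s},\qquad\big\||A_{st}(X^\sigma)-A^n_{st}(X^\sigma)|_2\big\|_{L^p}\lesssim\frac{t-s}{\sqrt n}.
\]
\end{proposition}

\begin{proof}
By stationarity and scaling it is enough to treat the path $x$ on an interval $[0,T]$. For $T\leq1$ both bounds follow from $\|v\|=1$ and \eqref{EqPolygon}, so let $T\geq1$. The variables $x_T$ and $F(v):=\sum_kA_{t_kt_{k+1}}(x)$ are centred, by Corollary \ref{CorStat}. The first bound is then immediate from Lemma \ref{LemES} and \eqref{EqInfluence}. Together with \eqref{EqAreaDiff} and \eqref{EqInfluence}, it yields
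\[
\|F(v)-F(v^j)\|_{L^p}\leq\sum_k\int_{t_k}^{t_{k+1}}\|v_r-v^j_r\|_{L^{2p}}\big(\|x_{rt_{k+1}}\|_{L^{2p}}+\|x^j_{t_kr}\|_{L^{2p}}\big)\,dr\lesssim\sqrt{T/n}.
\]
Lemma \ref{LemES} now gives $\|F(v)\|_{L^p}\lesssim T/\sqrt n$.
\end{proof}

The estimate passes to the trace norm when the spectrum of $C$ decays polynomially, in the sense that
\begin{equation}\label{EqDecay}
\tr(Q_NC)=O(N^{-\gamma})\quad\text{for some }\gamma>0 .
\end{equation}

\begin{corollary}\label{CorTrace}
Assume \eqref{EqDecay}. For each $p\geq2$ there is $\delta>0$ such that
\[
\big\||A_{st}(X^\sigma)-A^n_{st}(X^\sigma)|_1\big\|_{L^p}\lesssim n^{-\delta}(t-s).
\]
\end{corollary}

\begin{proof}
We first check that $q_N$ decays polynomially. Let $w$ solve \eqref{EqV} from $b_1$. The drift of $\|Q_Nw\|^2$ is
\[
\tr(Q_NC)-3(CQ_Nw,Q_Nw)+\big(3(Cw,w)-\tr C\big)\|Q_Nw\|^2\leq\tr(Q_NC)+2\|C\|\,\|Q_Nw\|^2 .
\]
Gr\"onwall's lemma and Lemma \ref{LemSync} give $q_N\lesssim N^{-\gamma/2}e^{\|C\|r}+e^{-cr}$ for all $r\geq0$. Take for $r$ a small multiple of $\log N$.

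Next, doubling the number of sides of the polygon adds $n$ triangles:
\[
\Delta_n:=A^{2n}_{st}(X^\sigma)-A^n_{st}(X^\sigma)=\frac12\sum_{k=0}^{n-1}\xi_k\wedge\eta_k,
\]
where $\xi_k,\eta_k$ are the increments of $X^\sigma$ on the two halves of $[t_k,t_{k+1}]$. On $N\times N$ matrices one has $|\cdot|_1\leq\sqrt N\,|\cdot|_2$, so
\[
|\Delta_n|_1\leq\sqrt N\,|\Delta_n|_2+\sum_k\big(\|Q_N\xi_k\|\,\|\eta_k\|+\|\xi_k\|\,\|Q_N\eta_k\|\big).
\]
By the Cauchy--Schwarz inequality, \eqref{EqTail} and Proposition \ref{PropKey},
\[
\E\|Q_N\xi_k\|^{2p}\leq\|Q_N\xi_k\|_{L^2}\,\|\xi_k\|_{L^{4p-2}}^{2p-1}\lesssim q_N^{1/2}\Big(\frac{t-s}n\Big)^p,
\]
and likewise for $\eta_k$. Hence $\big\||\Delta_n|_1\big\|_{L^p}\lesssim\big(\sqrt{N/n}+q_N^{1/(4p)}\big)(t-s)$, which is $\lesssim n^{-\delta}(t-s)$ for $N=\lceil\sqrt n\rceil$. Finally $A_{st}-A^n_{st}=\sum_{l\geq0}\Delta_{2^ln}$, by \eqref{EqPolygon}.
\end{proof}

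\subsection{Two tools from rough paths theory}

Fix $\frac13<\alpha<\frac12$ and $i\in\{1,2\}$. We consider pairs $\bfX=(X,\mathbb X)$, where $X:[0,1]\to H$ starts from $0$ and $\mathbb X_{st}\in H\otimes H$ satisfies Chen's relation $\mathbb X_{st}=\mathbb X_{sr}+\mathbb X_{rt}+X_{sr}\otimes X_{rt}$. Their distance is
\[
\varrho_i(\bfX,\mathbf Y):=\sup_{s<t}\frac{\|X_{st}-Y_{st}\|}{(t-s)^\alpha}+\sup_{s<t}\frac{|\mathbb X_{st}-\mathbb Y_{st}|_i}{(t-s)^{2\alpha}} .
\]
The \textbf{canonical lift} of a $C^1$ path is given by
\[
\mathbb X_{st}=\int_s^tX_{sr}\otimes dX_r=\tfrac12X_{st}\otimes X_{st}+A_{st}(X).
\]
The closure of the set of canonical lifts for $\varrho_i$ is the Polish space $\RP_i$ of \textbf{geometric rough paths}. We use two textbook results.

\begin{theorem}[{Kolmogorov's criterion, \cite[Theorems 3.1 and 3.3]{FH14}}]\label{ThmKolm}
Let $\alpha+\frac1p<\beta\leq\frac12$. A random pair $\bfX$ with
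\[
\|X_{st}\|_{L^p}\leq K(t-s)^\beta,\qquad\big\||\mathbb X_{st}|_i\big\|_{L^p}\leq K(t-s)^{2\beta}
\]
has a modification with $\varrho_i(\bfX,0)<\infty$. If the difference of two such pairs satisfies these bounds with $\eps$ in place of $K$, their expected distance is at most $K'\eps$, where $K'$ depends only on $K,p,\alpha,\beta$.
\end{theorem}

Let $Z$ be a Banach space and $V:Z\to\Lin(H,Z)$ a $C^3$ map. The formula
\[
V^{(2)}(z)(h\otimes h'):=DV(z)[V(z)h]\,h'
\]
defines a linear map on $H\otimes H$ that is bounded for $|\cdot|_1$. (It need not be bounded for $|\cdot|_2$.) For $\bfX\in\RP_1$, a continuous path $z$ \textbf{solves} $dz=V(z)\,d\bfX$ if, on compact time intervals,
\begin{equation}\label{EqRDE}
z_{rt}=V(z_r)X_{rt}+V^{(2)}(z_r)\mathbb X_{rt}+O\big((t-r)^{3\alpha}\big).
\end{equation}
For a canonical lift this is the ordinary differential equation $\dot z=V(z)\dot X$.

\begin{theorem}[{Lyons \cite{Lyo98}; see \cite[Chapter 8]{FH14}}]\label{ThmLyons}
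If $V$ is $C^3_b$, there is a unique solution on $[0,1]$ from every initial point. It is a continuous function of $\bfX\in\RP_1$ with values in $C^\alpha([0,1],Z)$, and its H\"older seminorm is bounded in terms of $V$ and $\varrho_1(\bfX,0)$ only.
\end{theorem}

\subsection{Invariance principle for the lifted position}

By Corollary \ref{CorStat}, the stationary velocity satisfies $|\E[v_0\otimes v_t]|_1\leq2e^{-ct}$. So we can define
\[
\Sigma:=\int_0^\infty\E\big[v_0\otimes v_t+v_t\otimes v_0\big]\,dt .
\]
Let $B$ be a Brownian motion in $H$ with $\E[B_1\otimes B_1]=\Sigma$, and let $\bfB=(B,\mathbb B)$ be its Stratonovich lift, $\mathbb B_{st}:=\int_s^tB_{sr}\otimes{\circ dB_r}$.

\begin{theorem}\label{ThmFlat}
For any law of the initial velocity, the canonical lift $\bfX^\sigma$ of $X^\sigma$ converges in law to $\bfB$ in $\RP_2$ as $\sigma\to\infty$. Under \eqref{EqDecay}, the convergence holds in $\RP_1$.
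\end{theorem}

\begin{proof}
We treat both cases at once, with the corresponding tensor norm. The velocity is stationary in the first two steps.

\smallskip

\emph{Step 1: the path.} By Proposition \ref{PropKey} and Kolmogorov's criterion, the $\alpha$-H\"older norm of $X^\sigma$ is bounded in every $L^p$. By \eqref{EqTail}, the family $(X^\sigma_t)_\sigma$ is tight in $H$ for each $t$. So $(X^\sigma)$ is tight in $C([0,1],H)$, by Ascoli's theorem. Let $X$ be a limit point as $\sigma\to\infty$.

Fix $s<t$, and let $w$ solve \eqref{EqV} from the point $b_1$ at time $\sigma^4s$. The variable $\sigma^{-2}\int_{\sigma^4s}^{\sigma^4t}w_r\,dr$ is independent of $(X^\sigma_r)_{r\leq s}$, and by Lemma \ref{LemSync} it is within $2/(c\sigma^2)$ of $X^\sigma_{st}$ in $L^1$. So the continuous process $X$ has independent increments. It is therefore Gaussian, by L\'evy's theorem \cite[Theorem 13.4]{Kal02} applied to its finite dimensional projections. By uniform integrability it is centred, and
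\[
\E[X_t\otimes X_t]=\lim_{\sigma\to\infty}\int_0^{\sigma^4t}\big(t-\sigma^{-4}r\big)\,\E[v_0\otimes v_r+v_r\otimes v_0]\,dr=t\,\Sigma .
\]
Thus $X^\sigma$ converges in law to $B$.

\smallskip

\emph{Step 2: the area.} Let $\sigma_k\to\infty$. By Skorokhod's representation theorem, we may assume that $X^k:=X^{\sigma_k}$ converges to $B$ in the uniform norm, almost surely and thus in every $L^p$. Choose $p$ and $\beta$ with $\alpha+\frac1p<\beta<\frac12$. For each fixed $n$,
\begin{equation}\label{EqFixedn}
\sup_{s<t}\big\|A^n_{st}(X^k)-A^n_{st}(B)\big\|_{L^p}\underset{k\to\infty}\longrightarrow0,
\end{equation}
while Proposition \ref{PropKey} or Corollary \ref{CorTrace} gives $\delta>0$ such that
\begin{equation}\label{EqUnif}
\big\|A_{st}(X^k)-A^n_{st}(X^k)\big\|_{L^p}\lesssim n^{-\delta}(t-s).
\end{equation}
It follows that $(A^n_{st}(B))_n$ is Cauchy in $L^p$, and that its limit $A_{st}(B)$ satisfies \eqref{EqUnif} with $B$ in place of $X^k$. The $A^n_{st}(B)$ are the Riemann sums of L\'evy's area, so $\mathbb B_{st}=\frac12B_{st}\otimes B_{st}+A_{st}(B)$. Letting $k$ and then $n$ tend to infinity, we find
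\[
\eps_k:=\sup_{s<t}\Big(\|X^k_{st}-B_{st}\|_{L^p}+\|\mathbb X^k_{st}-\mathbb B_{st}\|_{L^p}\Big)\longrightarrow0 .
\]
The two levels of $\bfX^k$ and $\bfB$ are $\lesssim(t-s)^{1/2}$ and $\lesssim t-s$ in $L^p$; take $n=1$ in \eqref{EqUnif}. Their differences are thus $\lesssim\eps_k^{1-2\beta}(t-s)^\beta$ and $\lesssim\eps_k^{1-2\beta}(t-s)^{2\beta}$. Theorem \ref{ThmKolm} gives $\E\,\varrho_i(\bfX^k,\bfB)\to0$; in particular $\bfB\in\RP_i$ almost surely.

\smallskip

\emph{Step 3: other initial laws.} Let $w$ be any solution of \eqref{EqV} driven by the same noise as $v$, and $Y^\sigma$ its rescaled integral. By Lemma \ref{LemSync}, $D:=\int_0^\infty\|v_r-w_r\|\,dr$ is almost surely finite, and
\[
\int_s^t\|\dot X^\sigma_r-\dot Y^\sigma_r\|\,dr\leq\min\big(\sigma^{-2}D,\,2\sigma^2(t-s)\big)\leq\eps_\sigma(t-s)^\alpha,\qquad\eps_\sigma:=2D^{1-\alpha}\sigma^{4\alpha-2}.
\]
By \eqref{EqAreaDiff}, $\varrho_i(\bfX^\sigma,\mathbf Y^\sigma)\lesssim\eps_\sigma(1+\eps_\sigma+\|X^\sigma\|_{C^\alpha})$, which tends to $0$ in probability.
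\end{proof}

\section{Geometry of the spaces of maps}
\label{SecGeom}

\subsection{Tangent projections}

Let $M$ be a closed, connected, oriented Riemannian manifold of dimension $d$. We write $\N$ for either of the following \textbf{configuration spaces}:
\begin{itemize}
\item $\M:=H^s(M,M)$, with $s>\frac d2$;
\item the group $\M_0\subset\M$ of volume preserving diffeomorphisms, with $s>\frac d2+1$.
\end{itemize}
The space $H:=T_\id\N$ consists of the $H^s$ vector fields on $M$, divergence-free in the second case. Embed $M$ isometrically in some $\R^m$, by Nash's theorem, and set $E:=H^s(M,\R^m)$. The weak Riemannian metric of $\N$ is then the restriction of the $L^2$ scalar product of $E$. Let $\pi(y)$ be the orthogonal projection of $\R^m$ on $T_yM$, extended to a smooth compactly supported function of $y\in\R^m$.

We rely on two classical facts, which also underlie \cite{ABP}.
\begin{enumerate}
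\item The set $\M$ is a closed submanifold of $E$, and multiplication by $\pi\circ\varphi$ is the $L^2$-orthogonal projection of $E$ on $T_\varphi\M$. The map $\varphi\mapsto\pi\circ\varphi$ is smooth from $E$ to the algebra of $H^s$ matrix fields, and each of its derivatives is bounded on bounded sets. See \cite{Pal68} and \cite[Chapter 13]{Tay11}.
\item The set $\M_0$ is a closed submanifold of $\M$, and the $L^2$-orthogonal projections $P_\varphi:T_\varphi\M\to T_\varphi\M_0$ form a smooth bundle map over $\M_0$. This is due to Ebin and Marsden \cite{EM70}.
\end{enumerate}
Let $\Pi(\varphi)$ be the $L^2$-orthogonal projection of $E$ on $T_\varphi\N$, namely $\pi\circ\varphi$ or $P_\varphi(\pi\circ\varphi)$. The map $\Pi:\N\to\Lin(E)$ is smooth in operator norm, being the partial derivative in $Y$ of the smooth map $(\varphi,Y)\mapsto\Pi(\varphi)Y$. We extend it smoothly to $E$, by the same formula for $\M$ and by a partition of unity for $\M_0$.

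The Levi-Civita connection of $\M$ is that of $M$ applied pointwise, and the connection of $\M_0$ is its image by $P$ \cite{EM70}. In both cases, the covariant derivative of a tangent field $Y_t$ along a path $\varphi_t$ is therefore $\Pi(\varphi_t)\dot Y_t$.

\subsection{Cartan development}

In the Banach space $Z:=E\times\Lin(H,E)$, consider the closed set of \textbf{frames}
\[
F\N:=\big\{(\varphi,e)\,;\ \varphi\in\N,\ \Pi(\varphi)e=e\big\}.
\]
Its base point is $z_0:=(\id,e_0)$, where $e_0$ is the inclusion of $H$ in $E$.

\begin{definition}
The \textbf{Cartan development} of a $C^1$ path $X$ in $H$ is the maximal $C^1$ path $z=(\varphi,e)$ in $F\N$, started from $z_0$, such that $\dot\varphi=e\dot X$ and the frame is parallel, that is, $\Pi(\varphi)\dot e=0$.
\end{definition}

This is the notion of \cite[Section 3.4]{ABP}. On $\M$, the operator $e_t$ is the multiplication by a field of isometries $T_xM\to T_{\varphi_t(x)}M$, and the operator norm on such fields is equivalent to their $H^s$ norm. On $\M_0$, it is the product of the two frame variables of \cite[Appendix A]{ABP}.

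Define a smooth map $V:Z\to\Lin(H,Z)$ by
\begin{equation}\label{EqField}
V(\varphi,e)h:=\big(u,\ D\Pi(\varphi)[u]\,e\big),\qquad u:=\Pi(\varphi)eh .
\end{equation}
Describing parallel transport through the derivative of a projection goes back to Kato \cite{Kat50}; see \cite{CDL15} for its use with rough paths in finite dimension.

\begin{proposition}\label{PropODE}
The Cartan development of $X$ exists and is unique. It is the maximal solution of $\dot z=V(z)\dot X$ started from $z_0$.
\end{proposition}

\begin{proof}
The field $V$ is tangent to the closed submanifold $\N\times\Lin(H,E)$, so the solution stays there. Write $\Pi$ for $\Pi(\varphi_t)$, so that $\dot e=\dot\Pi e$, and set $f:=(1-\Pi)e$. Differentiating $\Pi^2=\Pi$ gives $\Pi\dot\Pi=\dot\Pi(1-\Pi)$, whence
\[
\Pi\dot e=\dot\Pi f,\qquad\dot f=-\Pi\dot e=-\dot\Pi f .
\]
As $f_0=0$, we get $f=0$. So $z$ lies in $F\N$, $\Pi\dot e=0$ and $\dot\varphi=e\dot X$. Conversely, for a development, differentiating $e=\Pi e$ gives $\dot e=\dot\Pi e$.
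\end{proof}

The field $V$ is not bounded, so we need Lyons' theorem in the following local form, proved in Appendix \ref{App}.

\begin{proposition}\label{PropLocal}
For $\bfX\in\RP_1$, the equation $dz=V(z)\,d\bfX$ has a unique maximal solution from $z_0$, called the development of $\bfX$. It takes values in $F\N$, and has the following properties.
\begin{itemize}
\item[(i)] If $z$ is defined on $[0,T]$ and $\bfX^k\to\bfX$, then the development of $\bfX^k$ is defined on $[0,T]$ for large $k$, and converges to $z$ in $C^\alpha([0,T],Z)$.
\item[(ii)] If $z$ is not defined on the whole of $[0,1]$, it is unbounded.
\end{itemize}
\end{proposition}

\section{Homogenization on the diffeomorphism group}
\label{SecMain}

Give $H=T_\id\N$ any Hilbert norm defining its topology, and let $C$ be a covariance on $H$ of rank at least two that satisfies \eqref{EqDecay}.

This covers the noises of \cite[Section 4]{ABP}. There $C$ has a finite dimensional kernel, and its other eigenvalues are $|\lambda_n|^{-a}$, where the $\lambda_n$ are the nonzero eigenvalues of the Laplacian on $H$. By Weyl's law $|\lambda_n|^{-a}$ is of order $n^{-2a/d}$. So $C$ is trace class, as it must be for $W$ to exist, exactly when $a>\frac d2$ (the threshold is printed as $\frac12$ in \cite{ABP}), and then \eqref{EqDecay} holds with $\gamma=\frac{2a}d-1$. The trace condition assumed there implies our rank condition.

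\begin{definition}
\textbf{Kinetic Brownian motion on $\N$}, on the time scale $\sigma^2$, is the component $\varphi^\sigma$ of the Cartan development $z^\sigma=(\varphi^\sigma,e^\sigma)$ of $X^\sigma$.
\end{definition}

For $\sigma=0$, and before rescaling time, the flat motion is a straight line. Its development has parallel velocity, so it is a geodesic. The next theorem gives the other end of the interpolation.

As paths may explode, the convergence is expressed in \cite[Definition 4.2]{ABP} as \textbf{local weak convergence}: the processes stopped on leaving the ball of centre $z_0$ and radius $R$ converge in law, for each $R$. The distance defining the balls is not specified there. Part (a) below involves no such choice, and part (b) spells out what it gives for balls.

\begin{theorem}\label{ThmMain}
Let $\N$ be $\M$ or $\M_0$, and let the initial velocity have any law. The development $z=(\varphi,e)$ of $\bfB$ solves, up to its explosion time, the Stratonovich equation
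\begin{equation}\label{EqSDE}
dz_t=V(z_t)\,{\circ dB_t},
\end{equation}
and $z^\sigma$ converges to $z$ as $\sigma\to\infty$, in the following senses.
\begin{itemize}
\item[(a)] For every sequence $\sigma_k\to\infty$, the processes can be realized on one probability space so that, almost surely, $z^{\sigma_k}\to z$ in $C^\alpha([0,T],Z)$ for every $T\leq1$ before the explosion of $z$.
\item[(b)] The processes stopped on leaving the ball $\{\|\cdot-z_0\|<R\}$ converge in law in $C([0,1],Z)$, for all $R>0$ outside a countable set. For a suitable distance, which lies between half the norm distance and the norm distance, this holds for every $R>0$.
\end{itemize}
In particular $\varphi^\sigma$ converges locally weakly to $\varphi$.
\end{theorem}

Equation \eqref{EqSDE} has its usual meaning: for every $\ell\in Z^*$,
\[
\ell(z_t)=\ell(z_0)+\int_0^t\ell\big(V(z_r)\,dB_r\big)+\frac12\int_0^t\ell\big(V^{(2)}(z_r)\Sigma\big)\,dr .
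\]

\begin{proof}
By Theorem \ref{ThmFlat} and Skorokhod's theorem, we may assume that $\bfX^{\sigma_k}\to\bfB$ in $\RP_1$ almost surely. Propositions \ref{PropODE} and \ref{PropLocal}(i) then give (a).

To check \eqref{EqSDE}, we may assume by stopping that $V$ is one of the $C^3_b$ fields of Appendix \ref{App}. The process $z$ is adapted. Apply $\ell$ to \eqref{EqRDE}, and sum over a partition whose mesh tends to $0$. The first terms converge to the It\^o integral. The variable $\mathbb B_{rt}-\frac12(t-r)\Sigma$ is centred, independent of the past at time $r$, and its trace norm is $O(t-r)$ in $L^2$. So the second terms converge to the drift. The remainders vanish in the limit, since $3\alpha>1$.

For (b), let $\tau_R(z)$ be the exit time from the ball, set equal to $1$ if there is no exit. It comes before the explosion, by Proposition \ref{PropLocal}(ii). The monotone function $R\mapsto\E\,\tau_R(z)$ has countably many discontinuities, and at any other radius $R\mapsto\tau_R(z)$ is almost surely continuous. For small $\eps>0$, part (a) gives
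\[
\tau_{R-\eps}(z)\leq\tau_R(z^{\sigma_k})\leq\tau_{R+\eps}(z)
\]
when $k$ is large. So at such a radius the stopped paths converge uniformly, almost surely.

To remove the exceptional radii, cover them by an open set $G\subset(0,\infty)$ so small that $\phi(r):=\operatorname{Leb}([0,r]\setminus G)\geq r/2$ for all $r$, and use the distance
\[
\max\Big(\tfrac12\|y-y'\|,\ \big|\phi(\|y-z_0\|)-\phi(\|y'-z_0\|)\big|\Big).
\]
Its open ball of centre $z_0$ and radius $R$ is the norm ball of radius $\min\{r\,;\,\phi(r)\geq R\}$. This radius is not in $G$, because $\phi$ is locally constant there.
\end{proof}

\appendix

\section{Localization of Lyons' theorem}
\label{App}

We prove Proposition \ref{PropLocal}. The argument is deterministic.

\medskip

\noindent\textbf{Cut-off.} The separable space $E$ is covered by a sequence of open balls such that $\Pi$ is $C^4_b$ on each concentric ball of double radius. For $\M$ we take the balls $\{\|\varphi\|<n\}$. Let $U_n$ be the union of the first $n$ balls. As $E$ is a Hilbert space, there is a $C^4_b$ function $\chi_n$, equal to $1$ on $U_n$ and supported in the union of the first $n$ doubled balls.

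For the frame we use a bounded map that is locally the identity, a device found in \cite{BR19}. Take a real function $g\in C^\infty_c(\R)$ with $g(\lambda)=\lambda$ on $[-n,n]$, and let $\Theta_n(e)$ be the lower left block of
\[
g(\tilde e)=\int_\R\hat g(\xi)\exp(\mathrm i\xi\tilde e)\,d\xi,\qquad\tilde e:=\begin{pmatrix}0&e^*\\e&0\end{pmatrix}\in\Lin(H\oplus E).
\]
Then $\Theta_n(e)=e$ if $\|e\|\leq n$. By Duhamel's formula, the $k$-th derivative of $\exp(\mathrm i\xi\,\cdot)$ on self-adjoint operators has norm at most $|\xi|^k$. So $\Theta_n$ is bounded, with all its derivatives.

Replacing $\Pi$ by $\chi_n\Pi$ and $e$ by $\Theta_n(e)$ in \eqref{EqField} gives a $C^3_b$ field $V_n$. It equals $V$ on $O_n:=U_n\times\{\|e\|<n\}$, and these open sets increase to $Z$.

\medskip

\noindent\textbf{Existence, uniqueness and (i).} A solution on a compact interval has compact range, so it lies in some $O_n$ and solves the equation for $V_n$. Conversely, a solution for $V_n$ is a solution for $V$ while it stays in $O_n$. Theorem \ref{ThmLyons} thus gives, from any initial point and time, a unique maximal solution that satisfies (i). This solution leaves every $O_n$ if it is not defined up to time $1$. Approximating $\bfX$ by canonical lifts, we see that the closed sets $\N\times\Lin(H,E)$ and $F\N$ are preserved, as they are in the proof of Proposition \ref{PropODE}.

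\medskip

\noindent\textbf{Proof of (ii).} For $\M$, every bounded set lies in some $O_n$, and we are done. For $\M_0$ we use the right translations $\Rt_\psi f:=f\circ\psi$, with $\psi\in\M_0$.

The norm of $\Rt_\psi^{-1}$ on $E$ is bounded when $\psi$ ranges over a bounded subset of $\M_0$. Indeed $\nabla(f\circ\psi^{-1})=(J\nabla f)\circ\psi^{-1}$, where $J$ is the inverse transpose of $d\psi$. Since $\psi$ has Jacobian $1$, Cramer's rule bounds $J$ in $H^{s-1}$, hence as a multiplier of $H^r$ for $0\leq r\leq s-1$. For such $r$, a bound for $\Rt_\psi^{-1}$ on $H^r$ thus gives one on $H^{r+1}$. The bound holds for $r=0$, hence for $r=1$, for $r\in[0,1]$ by interpolation, and finally for $r=s$.

The operator $\Rt_\psi$ is an $L^2$ isometry that preserves $\M_0$, so $\Pi(\Rt_\psi\varphi)=\Rt_\psi\Pi(\varphi)\Rt_\psi^{-1}$ for $\varphi\in\M_0$. Let it act on both components of $Z$. On $\M_0\times\Lin(H,E)$ the field $V$ is equivariant, and so is $V^{(2)}$, because $V$ is tangent to this submanifold. By \eqref{EqRDE}, $\Rt_\psi$ maps solutions in this submanifold to solutions.

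Suppose now that $z$ is bounded on its maximal interval $[0,\zeta)$. The points $\Rt_{\varphi_t}^{-1}z_t=(\id,\Rt_{\varphi_t}^{-1}e_t)$, $t<\zeta$, are then bounded, so a single $O_n$ contains a ball of fixed radius around each of them. By the H\"older bound of Theorem \ref{ThmLyons}, the solution started from such a point at time $t$ exists until time $\min(t+\tau,1)$, with $\tau>0$ independent of $t$. Its image by $\Rt_{\varphi_t}$ extends $z$ when $t>\zeta-\tau$, a contradiction. \qed

\end{document}
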